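\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\begin{document}

\title[Convergence of layer profiles]
{A short proof of the convergence of layer profiles for singularly perturbed
competition-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K57, 35B25; Secondary 35K40, 35B53}
\keywords{Singular perturbation, front profile, competition-diffusion,
Liouville type theorem}

\begin{abstract}
Mori proved that, in the sharp interface limit of a bistable Lotka--Volterra
system with general initial data, the transition layer takes the profile of
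the stationary wave. We give a shorter proof of his theorem. Like his, it
starts from the earlier estimate of Hilhorst, Karali, Matano and Nakashima for
the width of the layer, and passes through a Liouville type theorem.

We prove the Liouville type theorem by showing that the space-time translations
which decrease an eternal solution form an open and closed subset of a
half-space. Openness follows from a telescoping sum and the positivity of the
heat kernel. This requires no trapping between two waves, no limits of
translated solutions and no strong comparison principle for systems. A single
rescaling then gives all three statements of the main theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\Omega\subset\R^N$ be a smooth bounded domain. This paper concerns the
limit $\ep\to0$ of the solution $W^\ep=(u^\ep,v^\ep)$ of
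\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
u_t=D_1\nabla\cdot(k(x)\nabla u)+\ep^{-2}h(x)f(u,v),&x\in\Omega,\ t>0,\\[4pt]
v_t=D_2\nabla\cdot(k(x)\nabla v)+\ep^{-2}h(x)g(u,v),&x\in\Omega,\ t>0,\\[4pt]
\partial u/\partial\nu=\partial v/\partial\nu=0,&x\in\partial\Omega,\ t>0,\\[4pt]
u(x,0)=u_0(x)\ge0,\quad v(x,0)=v_0(x)\ge0,&x\in\Omega,
\end{array}
\right.
\end{equation}
with the Lotka--Volterra reaction terms
\[
f(u,v)=(R_1-a_1u-b_1v)u,\qquad g(u,v)=(R_2-a_2u-b_2v)v.
\]
The constants $R_i,a_i,b_i,D_i$ are positive, and $k,h$ are smooth and positive
on $\overline\Omega$. We write $F=(f,g)$, $D=\operatorname{diag}(D_1,D_2)$ and
$K=\sqrt{h/k}$.

For the scalar Allen--Cahn equation with general initial data, Chen \cite{C}
located the transition layer within $O(\ep|\log\ep|)$ of the limit interface,
and Alfaro, Hilhorst and Matano \cite{AHM} reduced this distance to $O(\ep)$.
The shape of the solution inside the layer was first determined for well
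prepared data; see de Mottoni and Schatzman \cite{MS}. Alfaro and Matano
\cite{AM} treated general data. They rescaled the solution at a point of the
interface, and identified the limit by the $O(\ep)$ estimate and a Liouville
type theorem of Berestycki and Hamel \cite[Theorem 3.1]{BH}.

For the system \eqref{eq:system}, the $O(\ep)$ estimate is due to Hilhorst,
Karali, Matano and Nakashima \cite{HKMN}. It leaves the shape of the layer
undetermined. Mori \cite{M} settled that question by extending the Liouville
type theorem to systems and following the scheme of \cite{AM}. Our purpose is
to give a simpler proof of his result.

We work in the strong competition case
\begin{equation}\label{eq:strong}
\frac{a_1}{a_2}<\frac{R_1}{R_2}<\frac{b_1}{b_2}.
\end{equation}
The kinetic system $\dot W=F(W)$ then has the stable equilibria
\[
p^+=(R_1/a_1,0),\qquad p^-=(0,R_2/b_2)
\]
and a saddle $(u^*,v^*)$ in the open quadrant $Q=(0,\infty)^2$. (The values of
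$p^\pm$ printed in \cite{M} correspond to the normalization $a_1=b_2=1$.) The
separatrix $S$ is the stable manifold of the saddle. Its complement in $Q$ is
the union of the open sets $\Delta_1$ and $\Delta_2$ of points attracted to
$p^+$ and to $p^-$, respectively \cite[Chapter 12]{HS}. The initial interface
is
\[
\Gamma_0=\{x\in\Omega\mid (u_0(x),v_0(x))\in S\},
\]
and the limit law of motion is
\begin{equation}\label{eq:interface}
V_n=-(N-1)k\kappa-\frac{\partial k}{\partial n}
-\frac{2k(C_*+1)}{K}\frac{\partial K}{\partial n}.
\end{equation}
In this formula $n$, $V_n$ and $\kappa$ stand for the outward unit normal, the
normal velocity and the mean curvature. The constant $C_*$ is given by
\cite[(2.22)]{HKMN}, and its value will not matter. The hypotheses are those
of \cite{M}.

\medskip\noindent
{\bf Assumption 1.} There is a stationary wave, that is, a pair
$\Phi=(\phi,\psi)$ of nonnegative functions with
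\begin{equation}\label{eq:wave}
D\Phi''+F(\Phi)=0\ \text{ in }\R,\qquad \Phi(-\infty)=p^+,\quad\Phi(+\infty)=p^-.
\end{equation}

\noindent
{\bf Assumption 2.} $u_0,v_0\in C(\overline\Omega)$, and they have no common zero.

\medskip\noindent
{\bf Assumption 3.} The set $\Gamma_0$ is a smooth closed hypersurface that
does not meet $\partial\Omega$.

\medskip\noindent
{\bf Assumption 4.} The flow \eqref{eq:interface} takes $\Gamma_0$ to smooth
closed hypersurfaces $\Gamma(t)\subset\Omega$ for $0\le t\le T$.

\medskip\noindent
{\bf Assumption 5.} For some $A_0>0$ and all $x\in\Omega$,
\[
\dist\big((u_0(x),v_0(x)),S\big)\ge A_0\dist(x,\Gamma_0).
\]

As in \cite{HKMN,M}, the species are labeled so that $(u_0,v_0)$ lies in
$\Delta_1$ inside $\Gamma_0$ and in $\Delta_2$ outside.

\begin{remark}\label{rm:H}
There is a smooth function $H$ on $Q$ such that
\begin{equation}\label{eq:H}
H_u<0<H_v,\qquad S=\{H=0\},\quad\Delta_1=\{H<0\},\quad\Delta_2=\{H>0\}.
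\end{equation}
We recall the phase plane argument. The Jacobian of $F$ at the saddle has
negative entries, so its stable direction has positive slope. The two branches
of $S$ therefore start in $(0,u^*)\times(0,v^*)$, where $f,g>0$, and in
$(u^*,\infty)\times(v^*,\infty)$, where $f,g<0$. In backward time the first
decreases in both coordinates to the origin, and the second increases in both
coordinates and is unbounded. Hence $S=\{v-u=\gamma(u+v)\}$, where $\gamma$ is
smooth on $(0,\infty)$, $|\gamma'|<1$ and $|\gamma(r)|<r$. Take
$H=v-u-\gamma(u+v)$. The sets $\{H<0\}$ and $\{H>0\}$ are connected and contain
the points of $Q$ near $p^+$ and near $p^-$, respectively. This gives
\eqref{eq:H}.

The stationary wave is unique up to translation and satisfies $\phi'<0<\psi'$.
These facts are known (see Kan-on \cite{K}), and are also contained in
Theorem \ref{th:Liouville} below. Thus $(H\circ\Phi)'>0$, and we fix the
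translate by requiring $\Phi(0)\in S$.
\end{remark}

The interface of the solution is
$\Gamma^\ep(t)=\{x\in\overline\Omega\mid W^\ep(x,t)\in S\}$. We denote by
$d(x,t)$ the signed distance to $\Gamma(t)$, negative inside, and by
$d^\ep(x,t)$ the signed distance to $\Gamma^\ep(t)$, negative where
$W^\ep\in\Delta_1$. Let $p(x,t)$ be any point of $\Gamma(t)$ nearest to $x$,
and let $n(q,t)$ be the outward unit normal at $q\in\Gamma(t)$. Put
$t^\ep=\ep^2|\log\ep|$. The main theorem is \cite[Theorem 1.3]{M}.

\begin{theorem}[Mori]\label{th:main}
Suppose that \eqref{eq:strong} and Assumptions 1--5 hold. There is $C>0$ such
that, for every $\mu>1$, the following statements hold with
$I_\ep=[\mu Ct^\ep,T]$.
\begin{enumerate}
\item[(i)] For small $\ep$ and all $t\in I_\ep$, there is a smooth function
$\eta^\ep(\cdot,t)$ on $\Gamma(t)$ with
\[
\Gamma^\ep(t)=\{q+\eta^\ep(q,t)n(q,t)\mid q\in\Gamma(t)\}.
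\]
As $\ep\to0$, both $\eta^\ep$ and $\nabla_{\Gamma(t)}\eta^\ep$ tend to zero
uniformly in $t\in I_\ep$ and $q\in\Gamma(t)$.
\item[(ii)] The solution satisfies
\[
\lim_{\ep\to0}\ \sup_{t\in I_\ep,\,x\in\overline\Omega}
\Big|W^\ep(x,t)-\Phi\Big(K(x)\frac{d^\ep(x,t)}{\ep}\Big)\Big|=0.
\]
\item[(iii)] There are functions $\theta^\ep$ on
$\bigcup_{0\le t\le T}(\Gamma(t)\times\{t\})$, uniformly bounded as $\ep\to0$,
for which
\[
\lim_{\ep\to0}\ \sup_{t\in I_\ep,\,x\in\overline\Omega}
\Big|W^\ep(x,t)-\Phi\Big(K(x)\frac{d(x,t)-\ep\theta^\ep(p(x,t),t)}{\ep}\Big)\Big|=0.
\]
\end{enumerate}
\end{theorem}

We keep the scheme of \cite{AM,M}, including their use of the implicit function
theorem for (i). Apart from standard ODE and parabolic theory, the only result
we use without proof is the width estimate of \cite{HKMN}, on which \cite{M}
also rests.

The main simplification is in the Liouville type theorem. In \cite{M} the
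eternal solution is trapped between two waves and slid to a critical position.
Limits of translated solutions are then extracted in a strip and in two
half-spaces, and the strong maximum principle is applied to each, with
perturbations along positive eigenvectors in the half-spaces. Finally the
profile is identified through a strong comparison principle for irreducible
systems. Here a telescoping sum gives the required lower bound in the strip
directly. The half-spaces are handled by two scalar inequalities, which use the
triangular form of the Jacobian at $p^\pm$ and also make the trapping waves
unnecessary. The profile is identified by uniqueness for ODEs. In addition, one
rescaling lemma replaces the three rescaling arguments of \cite[Section 3]{M}.
We do not treat the Liouville type theorems of \cite{M} for $m$ species or
periodic coefficients, which Theorem \ref{th:main} does not need.

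Our argument is still a form of the sliding method of Berestycki and Nirenberg
\cite{BN}, as applied to one-dimensional symmetry in \cite{BHM,BH}. The use of
connectedness is modeled on the open-and-closed argument for directions of
monotonicity of Farina \cite{F}; see Farina, Sciunzi and Soave \cite{FSS} for
elliptic systems. Lemma \ref{lm:strip} is a two-species version of the
half-space comparison that is usual in the sliding method. The telescoping sum
is a quantitative form of the iteration of a translation in \cite{BHM,BH,M}.

Section \ref{sc:statement} states the Liouville type theorem,
Section \ref{sc:main} derives Theorem \ref{th:main} from it, and
Section \ref{sc:Liouville} proves it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Liouville type theorem for eternal solutions}\label{sc:statement}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By an \emph{eternal solution} we mean a bounded classical solution, with
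nonnegative components, of
\begin{equation}\label{eq:eternal}
W_\tau=D\Delta W+F(W),\qquad (z,\tau)\in\R^N\times\R.
\end{equation}
By interior estimates, such a solution is smooth and globally Lipschitz in
$(z,\tau)$.

\begin{theorem}[Liouville type theorem]\label{th:Liouville}
Assume \eqref{eq:strong} and let $\Phi=(\phi,\psi)$ be a stationary wave. Then
$\phi'<0<\psi'$. Moreover, let $n$ be a unit vector and $W$ an eternal solution
such that
\begin{equation}\label{eq:limits}
\lim_{M\to\infty}\ \sup_{\mp n\cdot z\ge M,\ \tau\in\R}|W(z,\tau)-p^\pm|=0.
\end{equation}
Then $W(z,\tau)\equiv\Phi(n\cdot z-\theta)$ for some $\theta\in\R$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{sc:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By local solvability of \eqref{eq:interface} (see \cite{L}), Assumption 4 also
holds on an interval $[0,T_1]$ with $T_1>T$. We apply the result of \cite{HKMN}
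on the generation and width of the layer on this interval, in the following
form.

\begin{theorem}[Hilhorst, Karali, Matano and Nakashima \cite{HKMN}]\label{th:HKMN}
Under \eqref{eq:strong} and Assumptions 1--5 there is $C>0$ with the following
property. For every $\delta>0$ there are $M,\ep_0>0$ such that, for
$0<\ep\le\ep_0$, $x\in\overline\Omega$ and $Ct^\ep\le t\le T_1$,
\[
|W^\ep(x,t)-p^\pm|\le\delta\quad\text{if}\quad \mp d(x,t)\ge M\ep.
\]
\end{theorem}

In \cite{HKMN} the solution is in fact bounded on both sides, up to $O(\ep)$,
by $\Phi(K(d/\ep\pm A))$ for some constant $A$; see
\cite[Definition 6.1 and (7.1)]{HKMN}, as quoted in \cite[Section 3.3]{M}. The
proof in \cite{M} imports those bounds. Theorem \ref{th:HKMN} retains only
their behavior for large $|d|/\ep$, and says nothing about the interior of the
layer.

We take this $C$ in Theorem \ref{th:main} and fix $\mu>1$. The scalar maximum
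principle, applied to each equation of \eqref{eq:system}, shows that $W^\ep$ is
bounded independently of $\ep$ and takes values in $Q$ for $t>0$. Hence
\[
G^\ep:=H(W^\ep)
\]
is defined for $t>0$ and smooth in $\Omega$. It vanishes exactly on
$\Gamma^\ep(t)$ and has the sign of $d^\ep$. By Theorem \ref{th:HKMN} and
Remark \ref{rm:H}, there is $M_0>0$ such that, for small $\ep$ and $t\in I_\ep$,
\begin{equation}\label{eq:sign}
\pm G^\ep(x,t)>0\quad\text{if}\quad \pm d(x,t)\ge M_0\ep.
\end{equation}

\begin{lemma}[Rescaling]\label{lm:rescale}
Let $\ep_j\to0$, $t_j\in I_{\ep_j}$, $q_j\in\Gamma(t_j)$ and $n_j=n(q_j,t_j)$.
Along a subsequence, $q_j\to q_*$, $n_j\to n_*$, and for some $\theta\in\R$,
\begin{align}
W^{\ep_j}(q_j+\ep_jy,t_j)&\to\Phi\big(K(q_*)(n_*\cdot y-\theta)\big),\label{eq:Wlim}\\
G^{\ep_j}(q_j+\ep_jy,t_j)&\to Z(n_*\cdot y-\theta)\label{eq:Glim}
\end{align}
in $C^1_{\rm loc}(\R^N)$ as functions of $y$. Here $Z(r)=H(\Phi(K(q_*)r))$
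satisfies $Z(0)=0$ and $Z'>0$.
\end{lemma}

\begin{proof}
We may assume that $q_j$ and $n_j$ converge. Put
\[
W_j(y,s)=W^{\ep_j}(q_j+\ep_jy,\,t_j+\ep_j^2s).
\]
Since $\mu>1$ and $T_1>T$, the argument on the right lies in
$\Omega\times[Ct^{\ep_j},T_1]$ when $(y,s)$ ranges over a compact set and $j$
is large. The functions $W_j$ are uniformly bounded and solve
\[
\partial_sW_j=D\nabla\cdot\big(k(q_j+\ep_jy)\nabla W_j\big)+h(q_j+\ep_jy)F(W_j).
\]
By interior parabolic estimates, a subsequence converges in
$C^{2,1}_{\rm loc}(\R^N\times\R)$. In the variables $z=K(q_*)y$ and
$\tau=h(q_*)s$, the limit is an eternal solution of \eqref{eq:eternal}. As $d$
is smooth near the moving interface,
\[
\ep_j^{-1}d(q_j+\ep_jy,\,t_j+\ep_j^2s)\to n_*\cdot y .
\]
Theorem \ref{th:HKMN} therefore shows that the limit satisfies
\eqref{eq:limits} with $n=n_*$, and Theorem \ref{th:Liouville} gives
\eqref{eq:Wlim}. Since $\Phi$ takes values in $Q$, where $H$ is smooth,
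\eqref{eq:Glim} follows. The properties of $Z$ come from Remark \ref{rm:H}.
\end{proof}

\subsection{Proof of statement (i)}
For small $\ep$, the gradient of $G^\ep$ does not vanish at the points
$(q+\ep r\,n(q,t),t)$ with $t\in I_\ep$, $q\in\Gamma(t)$ and $|r|\le M_0$, and
uniformly over these points
\begin{equation}\label{eq:normal}
\frac{\nabla G^\ep}{|\nabla G^\ep|}-n(q,t)\to0\qquad\text{as }\ep\to0.
\end{equation}
Indeed, by \eqref{eq:Glim}, every sequence of such points with $\ep_j\to0$ has
a subsequence along which $r_j\to r$, $n_j\to n_*$, and
$\ep_j\nabla G^{\ep_j}$ tends to $Z'(r-\theta)n_*$, a positive multiple of
$n_*$.

Thus, for small $\ep$, the function $r\mapsto G^\ep(q+\ep r\,n(q,t),t)$ has
positive derivative on $[-M_0,M_0]$. By \eqref{eq:sign} it has exactly one zero
there, which we call $\theta^\ep(q,t)$, and $G^\ep$ has no zeros outside these
normal segments. So $\Gamma^\ep(t)$ is the normal graph of
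$\eta^\ep:=\ep\theta^\ep$. This function is smooth by the implicit function
theorem, and $|\eta^\ep|\le M_0\ep$. Differentiating $G^\ep(q+\eta^\ep n,t)=0$
along a unit vector $e$ tangent to $\Gamma(t)$ gives
\[
\partial_e\eta^\ep
=-\frac{\nabla G^\ep\cdot(e+\eta^\ep\partial_en)}{\nabla G^\ep\cdot n}.
\]
The vector $e+\eta^\ep\partial_en$ is bounded and orthogonal to $n$. By
\eqref{eq:normal}, the quotient tends to zero uniformly. \qed

\subsection{Proof of statements (ii) and (iii)}
We use the function $\theta^\ep$ just constructed, extended by zero for
$t\notin I_\ep$, so that $|\theta^\ep|\le M_0$. Take any $\ep_j\to0$,
$t_j\in I_{\ep_j}$ and $x_j\in\overline\Omega$, and put
\[
q_j=p(x_j,t_j),\quad \theta_j=\theta^{\ep_j}(q_j,t_j),\quad
r_j=\frac{d(x_j,t_j)}{\ep_j},\quad \rho_j=\frac{d^{\ep_j}(x_j,t_j)}{\ep_j}.
\]
It suffices to find a subsequence along which the three vectors
\begin{equation}\label{eq:three}
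W^{\ep_j}(x_j,t_j),\qquad \Phi\big(K(x_j)(r_j-\theta_j)\big),\qquad
\Phi\big(K(x_j)\rho_j\big)
\end{equation}
have a common limit. We may assume that $r_j\to r\in[-\infty,\infty]$.

Suppose that $r=\pm\infty$. By \eqref{eq:sign}, for large $j$ the number
$\rho_j$ has the sign of $r_j$, and $|\rho_j|\ge|r_j|-M_0$. By
Theorem \ref{th:HKMN} and $\min K>0$, all three vectors tend to $p^\mp$.

Suppose that $r$ is finite. Pass to the subsequence of Lemma \ref{lm:rescale},
and note that $x_j=q_j+\ep_jr_jn_j$. The left side of \eqref{eq:Glim} vanishes
at the bounded sequence $y=\theta_jn_j$, so $\theta_j\to\theta$. Together with
\eqref{eq:Wlim}, this shows that the first two vectors in \eqref{eq:three} tend
to $\Phi(K(q_*)(r-\theta))$.

It remains to check that $\rho_j\to r-\theta$. Since
$q_j+\ep_j\theta_jn_j\in\Gamma^{\ep_j}(t_j)$,
\[
|\rho_j|\le|r_j-\theta_j|\to|r-\theta|.
\]
This is enough if $r=\theta$. Otherwise let $0<R<|r-\theta|$. On the closed
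ball $|y-rn_*|\le R$, the right side of \eqref{eq:Glim} is nonzero and has the
sign of $r-\theta$. The same holds for the left side when $j$ is large. Since
$r_jn_j\to rn_*$, the number $\rho_j$ eventually has this sign, and
$\liminf|\rho_j|\ge R$. Letting $R\to|r-\theta|$ finishes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Liouville type theorem}\label{sc:Liouville}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We choose coordinates in which $n\cdot z=z_N$ and write
$L_i=\partial_\tau-D_i\Delta$. For two eternal solutions $W=(u,v)$ and
$\tW=(\tu,\tv)$, put
\[
w_1=\tu-u,\qquad w_2=v-\tv .
\]
The competitive order $W\preceq\tW$ means that $w_1\ge0$ and $w_2\ge0$.
Subtracting the equations, we find
\begin{equation}\label{eq:difference}
\begin{split}
L_1w_1+c_1w_1=b_1\tu\,w_2,&\qquad c_1:=a_1(u+\tu)+b_1v-R_1,\\
L_2w_2+c_2w_2=a_2\tv\,w_1,&\qquad c_2:=b_2(v+\tv)+a_2u-R_2.
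\end{split}
\end{equation}

\subsection{Comparison outside a strip}
In each half-space, the next lemma requires only one of the two solutions to be
near an equilibrium. The case $\alpha=\beta$ is allowed.

\begin{lemma}\label{lm:strip}
Given $B>0$, the following holds for all sufficiently small $\delta>0$. Let
$W,\tW$ be eternal solutions with values in $[0,B]^2$, let $\alpha\le\beta$,
and suppose that
\[
|\tW-p^+|\le\delta\ \text{ for }z_N\le\alpha,\qquad
|W-p^-|\le\delta\ \text{ for }z_N\ge\beta .
\]
If $W\preceq\tW$ for $\alpha\le z_N\le\beta$, then $W\preceq\tW$ everywhere.
\end{lemma}

\begin{proof}
Exchanging the two species preserves \eqref{eq:strong}, reverses the order and
exchanges $p^+$ with $p^-$. So it is enough to treat
$\Sigma=\{(z,\tau)\mid z_N\ge\beta\}$. Put
\[
\lambda=\tfrac12\min\{b_1R_2/b_2-R_1,\ R_2\}>0,\qquad
A_i=\sup_\Sigma\max\{-w_i,0\}.
\]
If $\delta$ is small, then $b_1v-R_1\ge\lambda$ and $2b_2v-R_2\ge\lambda$ in
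$\Sigma$. At points of $\Sigma$ where $w_1<0$, we have $\tu<u\le\delta$ and
$c_1\ge\lambda$. Where $w_2<0$, we have $\tv>v$ and hence $c_2\ge\lambda$. By
\eqref{eq:difference},
\[
\begin{split}
(L_1+\lambda)(-w_1)\le b_1\delta A_2&\quad\text{in }\Sigma\cap\{w_1<0\},\\
(L_2+\lambda)(-w_2)\le a_2BA_1&\quad\text{in }\Sigma\cap\{w_2<0\}.
\end{split}
\]
Since $w_i\ge0$ on $\partial\Sigma$, it follows that
\begin{equation}\label{eq:two}
\lambda A_1\le b_1\delta A_2,\qquad \lambda A_2\le a_2BA_1.
\end{equation}
Indeed, if $A_i>0$, then for small $\sigma>0$ the function
$-w_i-\sigma(1+|z|^2+\tau^2)^{1/2}$ attains a positive maximum over $\Sigma$ at
an interior point. There $L_i(-w_i)\ge-(1+ND_i)\sigma$, and the value of $-w_i$
tends to $A_i$ as $\sigma\to0$. This proves \eqref{eq:two}. If
$a_2b_1B\delta<\lambda^2$, then \eqref{eq:two} forces $A_1=A_2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:Liouville}}
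Let $B$ bound the components of $W=(u,v)$ and of $\Phi$. Fix $\delta$ as in
Lemma \ref{lm:strip}, with $3\delta\le\min\{R_1/a_1,R_2/b_2\}$. Choose $M>0$
such that $W$ and $\Phi(z_N)$ are both within $\delta$ of $p^\pm$ for
$\mp z_N\ge M$. We write points of $\R^N\times\R$ as $X=(z',z_N,\tau)$ and put
$X_N=z_N$. By the choice of $\delta$,
\begin{equation}\label{eq:gap}
u(X)-u(Y)\ge\delta,\quad v(Y)-v(X)\ge\delta
\qquad\text{if }X_N\le-M\text{ and }Y_N\ge M.
\end{equation}
For a space-time vector $\xi$, let $W_\xi=W(\cdot+\xi)$. Define
\[
\Pi=\{\xi\in\R^N\times\R\mid\xi_N>0\},\qquad
P=\{\xi\in\Pi\mid W_\xi\preceq W\}.
\]
By continuity, $P$ is closed in $\Pi$.

\medskip\noindent
\emph{Step 1: $P$ is not empty.}
Let $\xi_N=2M$. Then $W_\xi$ is within $\delta$ of $p^-$ for $z_N\ge-M$, and
$W_\xi\preceq W$ on $z_N=-M$ by \eqref{eq:gap}. Lemma \ref{lm:strip} with
$\alpha=\beta=-M$ gives $\xi\in P$.

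\medskip\noindent
\emph{Step 2: $P$ is open.}
Let $\xi\in P$, so that $w_1=u-u(\cdot+\xi)$ and $w_2=v(\cdot+\xi)-v$ are
nonnegative. By \eqref{eq:difference}, $(L_i+\Lambda)w_i\ge0$ for a constant
$\Lambda>0$. Hence, for every $s>0$,
\begin{equation}\label{eq:heat}
w_i(z,\tau)\ge\frac{e^{-\Lambda s}}{(4\pi D_is)^{N/2}}
\int_{\R^N}e^{-|z-y|^2/(4D_is)}\,w_i(y,\tau-s)\,dy .
\end{equation}
Fix an integer $m$ with $m\xi_N\ge2M+2$. Given $X=(z',z_N,\tau)$ with
$|z_N|\le M$, let $E$ be the $N$-dimensional unit ball with center $(z',-M-1)$,
placed at time $\tau-1-m|\xi|$. For $Y\in E$ we have $Y_N\le-M$ and
$(Y+m\xi)_N\ge M$. The following sum telescopes, so \eqref{eq:gap} gives
\[
\sum_{l=0}^{m-1}w_i(Y+l\xi)\ge\delta\qquad(Y\in E,\ i=1,2).
\]
Each ball $E+l\xi$ with $0\le l<m$ precedes $X$ by a time between $1$ and
$1+2m|\xi|$, and its points lie within spatial distance $2M+2+m|\xi|$ of $X$.
In this range the kernel in \eqref{eq:heat} is at least some $c_0>0$ that does
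not depend on $X$. Apply \eqref{eq:heat} once for each ball and add:
\begin{equation}\label{eq:lower}
m\,w_i(X)\ge c_0\int_E\sum_{l=0}^{m-1}w_i(Y+l\xi)\,dY\ge c_0\delta|E| .
\end{equation}
Thus $w_1$ and $w_2$ have a positive lower bound on the strip $|z_N|\le M$.
Since $W$ is Lipschitz, $W_{\zeta}\preceq W$ on this strip for all
$\zeta\in\Pi$ close to $\xi$. As $\zeta_N>0$, the solution $W_\zeta$ is within
$\delta$ of $p^-$ for $z_N\ge M$. Lemma \ref{lm:strip} with $\alpha=-M$ and
$\beta=M$ gives $\zeta\in P$.

\medskip\noindent
\emph{Step 3: $W$ is a strictly monotone stationary wave.}
Since $\Pi$ is connected, $P=\Pi$. If $\xi_N=0$, continuity gives
$W_\xi\preceq W$ and $W_{-\xi}\preceq W$, and so $W_\xi=W$. Therefore
$W=\Psi(z_N)$, where $\Psi=(\Psi_1,\Psi_2)$ solves \eqref{eq:wave} and
$\Psi_1'\le0\le\Psi_2'$. The function $\chi=-\Psi_1'\ge0$ is not identically
zero and satisfies
\[
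-D_1\chi''-f_u(\Psi)\chi=b_1\Psi_1\Psi_2'\ge0 .
\]
By the scalar strong maximum principle, $\Psi_1'<0$. Likewise $\Psi_2'>0$.
Steps 1--3 apply in particular to the eternal solution $\Phi(z_N)$. Hence
$\phi'<0<\psi'$, and so $\phi,\psi>0$.

\medskip\noindent
\emph{Step 4: $\Psi$ is a translate of $\Phi$.}
The closed set $\{s\in\R\mid\Psi(\cdot+s)\preceq\Phi\}$ contains $2M$, by the
argument of Step 1. It is bounded below because $\Psi(-\infty)=p^+$. Let $s_0$
be its minimum, and put
\[
w_1=\phi-\Psi_1(\cdot+s_0)\ge0,\qquad w_2=\Psi_2(\cdot+s_0)-\psi\ge0 .
\]
If both functions were positive on $[\alpha,\beta]=[-M,M+|s_0|+1]$,
Lemma \ref{lm:strip} would allow us to decrease $s_0$. So $w_i(r_0)=0$ for some
$i$ and $r_0$. At $r_0$, the left side of the $i$th equation in
\eqref{eq:difference} is $-D_iw_i''\le0$, while the right side is a positive
multiple of $w_{3-i}\ge0$. Thus $w_1$ and $w_2$ both vanish at $r_0$. Since they
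are nonnegative, so do their first derivatives. Uniqueness for the initial value
problem for the ODE in \eqref{eq:wave} gives $\Psi(\cdot+s_0)=\Phi$, that is,
$W=\Phi(z_N-s_0)$. \qed

\end{document}
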